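# The Price of Decentralization in Transmitter-Receiver Energy Harvesting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a network of energy harvesting nodes in which each node has a finite battery and observes only its own energy arrivals. Arrivals are i.i.d. in time and independent across nodes. For any number of nodes and any continuous reward, the optimal throughput with batteries of order $B$ is shown to be $V-\kappa/B+o(1/B)$. Here $V$ is the infinite-battery optimum and $\kappa$ is the value of an explicit concave program. A periodic schedule with local threshold rules attains this throughput. For the Gaussian transmitter-receiver link, $\kappa$ is positive and is found in closed form. Exchanging $o(1/B^2)$ bits per slot leaves $\kappa$ unchanged, whereas $\omega(1/B^2)$ bits per slot remove the first-order loss whenever $V$ is differentiable in the harvesting rates. The Shannon capacity of the Gaussian channel with a harvesting receiver is also shown to approach its limit at exactly the order $1/B$.

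## I. Introduction

When both ends of a link live on harvested energy, a slot is useful only if both are awake, and neither knows whether the other can afford to be. Satpathi, Nagda and Vaze [1] found optimal offline and online strategies for such a link by handing all decisions to a centralized controller. They singled out the removal of that controller as the fundamental remaining issue. In this paper we determine what its removal costs, exactly to first order in the battery size, for the link and for general networks.

With one harvesting node, finite batteries are well understood. The throughput loss is $O((\log B/B)^2)$ for a smooth concave rate function [7], and throughput and capacity are known within constant gaps for every $B$ [9], [10]. For centrally controlled networks, a loss of $O(1/B)$ is achievable [8].

Less is known without a controller. Doshi and Vaze [2] obtained a factor-two approximation for unit batteries and binary power. Threshold rules for outage minimization were analyzed in [3], and a decentralized Markov decision formulation was studied in [6]. Closest to us are Sharma, Murthy and Vaze [4], [5]. They bound the throughput by the infinite-battery value $V$ and approach it as the batteries grow, using occasional one-bit feedback. They also give a policy without feedback, whose gap is bounded in [4] in terms of its battery discharge probability. Their upper bound does not depend on the batteries or on who knows what. It therefore cannot tell how fast $V$ can be approached, which policy is best, or how much feedback is needed.

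The difficulty is that a decentralized policy may depend on the whole local history and need not be stationary. Our approach is to follow the *distribution* of a battery as the other nodes see it. Random arrivals spread this distribution, and a finite battery forces the node to compress it again. The node can do so only by wasting energy or by acting in ways the others cannot predict. We charge for this by replacing the Lagrange multiplier of node $i$ with a price $\lambda_i(u)$ that depends on a quantile $u$. With arrival variances $\sigma_i^2$ and battery sizes $\beta_iB$, the result is

$$
T(B)=V-\frac{\kappa}{B}+o\Big(\frac1B\Big),\qquad 
\kappa=\sup_{\lambda}\sum_i\frac{\sigma_i^2}{2\beta_i}\Big(\int_0^1\sqrt{-\lambda_i'(u)}\,du\Big)^2 ,
$$

where the supremum is over prices under which no single slot earns more than $V$. Section III proves the upper bound on $T(B)$, and Section IV constructs a policy that meets it.

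We then solve this program for the Gaussian link (Section V). Next we show that $1/B^2$ bits per slot is the scale at which communication starts to help (Section VI). Finally we turn to Shannon capacity, where the receiver may also use its channel outputs to decide when to listen (Section VII).

Several ingredients are borrowed. Conditioning on common information is standard in decentralized control [11], and coordination through a shared schedule appears in [4], [12]. Quantile-dependent weights come from Yaari's theory of risk [13]. The battery distribution targeted in Section IV has the form of the stationary law of a rank-based diffusion [14]. The protocol of Section VI adapts the half-full rule of [4], [7]. To our knowledge, the converse and the resulting exact characterization are new.

## II. System Model

There are $K$ nodes and time is slotted. Node $i$ harvests energy $\mathcal E_{i,t}\in[0,\bar e]$ at the end of slot $t$. The arrivals are independent across nodes and i.i.d. in time, with mean $m_i>0$ and variance $\sigma_i^2>0$.

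In slot $t$, node $i$ picks an action $A_{i,t}$ from a compact metric space. Actions have a continuous energy cost $c_i\ge0$, and there is a null action of cost zero. The battery has capacity $B_i=\beta_iB$, and its level obeys

$$
X_{i,1}=0,\qquad c_i(A_{i,t})\le X_{i,t},\qquad X_{i,t+1}=\min\{X_{i,t}-c_i(A_{i,t})+\mathcal E_{i,t},\,B_i\}.
$$

The slot earns a continuous reward $r(A_{1,t},\dots,A_{K,t})\in[0,r_{\max}]$. The throughput of a policy is $\liminf_n\frac1n\sum_{t\le n}\mathbf E\,r(A_t)$. All limits in $B$ keep the other parameters fixed, and logarithms are natural.

A node knows the slot index, its own past arrivals, its private randomness and a common random variable $\Omega$. Before acting in slot $t$, the nodes may broadcast error-free messages at no energy cost, each a function of what its sender knows. Let $M_t$ be the discrete record of these messages, silence included. The *communication rate* is $\limsup_n\frac1n\mathrm{Ent}(M_1,\dots,M_n\mid\Omega)$, where $\mathrm{Ent}$ denotes entropy. Nodes observe nothing else. Let $T(B,R)$ be the supremum of the throughput at communication rate at most $R$, and let $T(B)=T(B,0)$.

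Define
$$V(x)=\max\{\mathbf E\,r(A):\mathbf E\,c_i(A_i)\le x_i\ \text{for all } i\},$$
where the maximum is over all joint laws. By Carathéodory's theorem it is attained by a law with at most $K+2$ atoms. The value $V=V(m)$ bounds the throughput even with a controller and infinite batteries.

**Example 1 (the link).** Node 1 chooses a power $p\in[0,p_{\max}]$ at cost $p$. Node 2 is *on* at cost 1 or *off* at cost 0. The reward is $g(p)$ if node 2 is on and zero otherwise, where $g$ is increasing, strictly concave and differentiable with $g(0)=0$. We assume that the receiver is energy limited, $m_2<1$, and that $S=m_1/m_2<p_{\max}$. Put $\alpha=g'(S)$ and $\mu=g(S)-\alpha S$. Then $g(p)\le\mu+\alpha p$, and $V=m_2g(S)=\alpha m_1+\mu m_2$.

For a bounded random variable $Z\ge0$ with distribution function $F_Z$ and quantile function $Q_Z$, the Lorenz curve is

$$
L_Z(u)=\int_0^uQ_Z=\int_0^\infty(u-F_Z(x))^+dx=\min\{\mathbf E[Z\zeta]:0\le\zeta\le1,\ \mathbf E\zeta=u\}.
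$$

It is convex in $u$. By the last expression, it is monotone in $Z$ and satisfies $L_{Z+Z'}\ge L_Z+L_{Z'}$.

For a product law $\nu=\nu_1\otimes\dots\otimes\nu_K$ on actions, let $r(\nu)$ be the mean reward and $Q_{\nu,i}$ the quantile function of $c_i(A_i)$. Put $H_{\nu,i}(u)=\int_0^u(m_i-Q_{\nu,i})$, which is concave in $u$.

A *price curve* is a function $\lambda_i(u)=w_i((u,1])$, where $w_i$ is a finite nonnegative measure on $[0,1]$. We write $w_i'=-\lambda_i'$ for the density of the absolutely continuous part of $w_i$. A tuple of price curves is *admissible* if, for every product law $\nu$,

$$
r(\nu)+\sum_i\int_0^1\lambda_i(u)\big(m_i-Q_{\nu,i}(u)\big)du\;=\;r(\nu)+\sum_i\int H_{\nu,i}\,dw_i\;\le\;V. \tag{1}
$$

Constant curves equal to Lagrange multipliers for $V$ are admissible. With $s_i=\sigma_i^2/(2\beta_i)$, define

$$
\kappa=\sup\Big\{\sum_is_i\Big(\int_0^1\sqrt{w_i'}\Big)^2:\ (w_1,\dots,w_K)\text{ admissible}\Big\}. \tag{2}
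$$

The objective is concave and the constraints are linear. We drop the node index when only one node is involved.

## III. UPPER BOUND FOR ALL DECENTRALIZED POLICIES

Fix a continuous function $\gamma>0$ on $[0,1]$, and let $\Phi(Z)=\int_0^1L_Z(u)\gamma(u)^2du$. Lemma 1 shows that a random arrival raises $\Phi$ by less than its mean would, whatever the distribution of the battery.

**Lemma 1.** For every $\epsilon>0$, all sufficiently large $b$, and every $Y\in[0,b]$ independent of an arrival $\mathcal E$,

$$
\Phi(Y+\mathcal E)\le\Phi(Y)+m\int_0^1u\gamma(u)^2du-\frac{\sigma^2(\int\gamma)^2}{2(1+\epsilon)(b+\bar e)} .
$$

If $\gamma$ is constant, this holds with $\epsilon=0$ for every $b$.

*Proof.* Let $\Psi(z)=\int_0^1(u-z)^+\gamma(u)^2du$ and $G(z)=\int_0^z\gamma$. Then $\Psi''=\gamma^2$ and $\Phi(Z)=\int_0^\infty\Psi(F_Z(x))dx$. Put $Z_x=F_Y(x-\mathcal E)$, so that $F_{Y+\mathcal E}(x)=\mathbf EZ_x$. Adding a constant $e\geq 0$ to $Y$ raises $\Phi$ by $e\Psi(0)$. Hence

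$$
\Phi(Y)+m\Psi(0)-\Phi(Y+\mathcal E)=\int_0^{b+\bar e}\mathbf E\,D(Z_x,\mathbf EZ_x)\,dx, \tag{3}
$$

where $D(z,\bar z)=\Psi(z)-\Psi(\bar z)-\Psi'(\bar z)(z-\bar z)$.

We claim that there is $\tau_0>0$ such that, for $|\tau|\le\tau_0$ and all $z,\bar z\in[0,1]$,

$$
D(z,\bar z)\ge\tau\big(G(\bar z)-G(z)\big)-\tfrac12(1+\epsilon)\tau^2. \tag{4}
$$

Choose $\delta$ so that $\gamma^2$ varies by a factor of at most $1+\epsilon$ on every interval of length $\delta$. If $|z-\bar z|\le\delta$, then $D\ge(G(\bar z)-G(z))^2/(2(1+\epsilon))$, which gives (4) for every $\tau$. Otherwise $D\ge\frac12\delta^2\min\gamma^2$, which gives (4) for small $\tau_0$. For constant $\gamma$ we may take $\delta=1$ and $\epsilon=0$, and no restriction on $\tau$ is needed.

Apply (4) with $\tau=k(\mathcal E-m)$, where $k=G(1)/((1+\epsilon)(b+\bar e))$. This is allowed for large $b$. Since $\mathbf E\tau=0$, the term $\tau G(\mathbf EZ_x)$ has mean zero. For $e\in[0,\bar e]$, the integral $\int_0^{b+\bar e}G(F_Y(x-e))dx$ equals a constant minus $eG(1)$. So (3) is at least

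$$
k\sigma^2G(1)-\tfrac12(1+\epsilon)k^2\sigma^2(b+\bar e)=\frac{\sigma^2G(1)^2}{2(1+\epsilon)(b+\bar e)}.\qquad\blacksquare
$$

Now fix a policy and a horizon $n$. Let $\mathcal F_t=\sigma(\Omega,M_1,\dots,M_t)$, and let $\nu_t$ be the conditional law of $A_t$ given $\mathcal F_t$. Define

$$
H_i=\frac1n\sum_{t\le n}\mathbf E\,H_{\nu_t,i},\qquad R_n=\frac1n\mathrm{Ent}(M_1,\dots,M_{n+1}\mid\Omega).
$$

**Lemma 2.** Each $\nu_t$ is a product law, and $H_i$ is concave and nonnegative. For $B_i$ large enough for Lemma 1,

$$
\int_0^1H_i\gamma^2\ \ge\ \frac{\sigma_i^2(\int\gamma)^2}{2(1+\epsilon)(B_i+\bar e)}-\frac{\|\gamma\|_\infty^2B_iR_n}{4}. \tag{5}
$$

*Proof.* Given $\Omega$, the private data of the nodes are independent. Each message depends on the private data of one node and on earlier messages. The event that a given record occurs is therefore a product set, and conditioning on it preserves independence. So $\nu_t$ is a product law.

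The function $H_i$ is concave with $H_i(0)=0$. Also $H_i(1)\ge0$, because a node cannot spend more than it harvests. Hence $H_i\ge0$.

Write $\Phi_t$ for $\Phi$ evaluated on conditional laws given $\mathcal F_t$, and let $Y_t=X_t-c(A_t)$. Superadditivity gives $\Phi_t(Y_t)\le\Phi_t(X_t)-\Phi_t(c(A_t))$. The arrival $\mathcal E_t$ is independent of $(Y_t,\mathcal F_t)$, and $X_{t+1}\le Y_t+\mathcal E_t$. By Lemma 1,

$$
\Phi_t(X_{t+1})\le\Phi_t(X_t)+\int H_{\nu_t,i}\gamma^2-\frac{\sigma_i^2(\int\gamma)^2}{2(1+\epsilon)(B_i+\bar e)}. \tag{6}
$$

It remains to account for $M_{t+1}$. Let $p$ and $p'$ be the conditional probabilities of $\{X_{t+1}\le x\}$ given $\mathcal F_t$ and $\mathcal F_{t+1}$. Taylor's formula and Pinsker's inequality give

$$
\mathbf E[\Psi(p')-\Psi(p)]\le\tfrac12\|\gamma\|_\infty^2\mathbf E(p'-p)^2\le\tfrac14\|\gamma\|_\infty^2\mathrm{Ent}(M_{t+1}\mid\mathcal F_t).
$$

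Integrating over $x\in[0,B_i]$ bounds $\mathbf E[\Phi_{t+1}(X_{t+1})-\Phi_t(X_{t+1})]$. Add this bound to the expectation of (6) and sum over $t\le n$. Since $\Phi_1(X_1)=0$ and $\Phi\ge0$, we obtain (5). ∎

Averaging (1) over the laws $\nu_t$ shows that, for admissible prices,

$$
V-\frac1n\sum_{t\le n}\mathbf E\,r(A_t)\ \ge\ \sum_i\int H_i\,dw_i. \tag{7}
$$

**Theorem 1.** If $B^2R_B\to0$, then $\liminf_{B\to\infty}B\,(V-T(B,R_B))\ge\kappa$.

*Proof.* For each $B$, choose a policy and a horizon with average reward at least $T(B,R_B)-B^{-2}$ and with $R_n\le R_B+B^{-3}$. Fix admissible prices and a node, and let $h_B=BH_i$. By (7), it suffices to prove

$$
\liminf_B\int h_Bw'\ge s\Big(\int\sqrt{w'}\Big)^2. \tag{8}
$$

We may assume $\int w'>0$, and we work along a subsequence attaining the liminf. By concavity, $h_B(u)\ge\min(u,1-u)\max h_B$. So (8) is immediate if $\max h_B$ is unbounded.

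Otherwise, a further subsequence converges boundedly on $(0,1)$ to a concave $h\ge0$, which extends continuously to $[0,1]$. By (5), $\int h\gamma^2\ge s(\int\gamma)^2$ for every continuous $\gamma>0$. Take $\gamma=1/(h+\delta)$. Then $\int h\gamma^2\le\int\gamma$, so $s\int\gamma\le1$. Letting $\delta\to0$ gives $s\int1/h\le1$. Fatou's lemma and the Cauchy-Schwarz inequality now give

$$
\liminf\int h_Bw'\ge\int hw'\ge\frac{(\int\sqrt{w'})^2}{\int1/h}\ge s\Big(\int\sqrt{w'}\Big)^2.\qquad\blacksquare
$$

Linear price curves give a bound at every battery size. Let $\bar\lambda$ be a vector of Lagrange multipliers for $V$, so that
$$\varrho(a)=V-r(a)-\sum_j\bar\lambda_j(m_j-c_j(a_j))\ge0\quad\text{for all }a.$$

**Corollary 1.** Let $0<\delta\le\bar\lambda_i$. Suppose that $\varrho(a)+\varrho(a')\ge\delta|c_i(a_i)-c_i(a_i')|$ whenever $a$ and $a'$ differ only at node $i$. Then, for every $B$ and $R$,

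$$
V-T(B,R)\ge\delta\Big(\frac{\sigma_i^2}{B_i+\bar e}-\frac{B_iR}{2}\Big).
$$

*Proof.* Take $\lambda_i(u)=\bar\lambda_i+\delta(1-2u)$, and $\lambda_j\equiv\bar\lambda_j$ for $j\neq i$. Let $A\sim\nu$, and obtain $A'$ by resampling coordinate $i$. Then

$$
\mathbf E\varrho(A)\ge\frac\delta2\mathbf E|c_i(A_i)-c_i(A_i')|=\delta\int_0^1(2u-1)Q_{\nu,i}(u)\,du,
$$

which is (1). Since $w_i'=2\delta$, the claim follows from (7) and from (5) with $\gamma=\sqrt2$. ∎

*Discussion:* The hypothesis of Corollary 1 says that node $i$ cannot change its consumption on its own without a proportional loss. For the link it holds at the receiver, with $\delta=\min_p[\mu+2\alpha p-g(p)]\in(0,\mu]$. So the loss of order $(\log B/B)^2$ available to a lone transmitter is out of reach for every uncoordinated link with an energy limited receiver.

## IV. ASYMPTOTICALLY OPTIMAL DECENTRALIZED POLICY

*Idea:* In almost every slot the nodes play a joint action fixed in advance. A fraction of order $1/B$ of the slots are *flexible*. In these, each node spends more when its battery is high relative to a target distribution, and less when it is low.

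Let $\Lambda_i=2r_{\max}/m_i$. Lemma 3, proved in Appendix A, turns the value of (2) into a design for the flexible slots.

**Lemma 3.** For every $\eta>0$ there exist finitely many finitely supported product laws $\nu$, weights $\rho_\nu>0$, numbers $z_i>0$, and continuous functions $q_{\nu,i}\ge Q_{\nu,i}$ on $[0,1]$ with the following properties. The functions

$$
h_i(u)=z_i+\sum_\nu\rho_\nu\int_0^u(m_i-q_{\nu,i})
$$

are positive on $[0,1]$ and satisfy $s_i\int_0^11/h_i<1$. Moreover,

$$
\sum_\nu\rho_\nu(V-r(\nu))+\sum_i\Lambda_iz_i\le\kappa+\eta. \tag{9}
$$

### A. Virtual batteries

Each node will run a *virtual battery* $Y_t\in[0,\ell B]$, with $\ell<\beta$. It is charged a bounded *budget* $q_t\ge0$, chosen before $\mathcal E_t$ arrives:

$$
Y_{t+1}=Y_t+\mathcal E_t-q_t+J_t-O_t .
$$

Here $J_t,O_t\ge0$ are the least corrections that keep $Y_{t+1}$ in $[0,\ell B]$. In each slot the node *requests* an action, and assigns it a *draw* $d_t$ that is at least its cost. Lemma 4 shows that a real battery can honor almost all requests.

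**Lemma 4.** Suppose that $d_t\le\bar d$ and $|\sum_{j<t}(q_j-d_j)|\le C_0$, with constants independent of $B$. Suppose also that $q_t\ge3m/4$ outside a set of slots whose minimum spacing tends to infinity with $B$. Then, for large $B$, the node can causally carry out its requests in all but $\frac2m\sum_{t\le n}J_t+O(B)$ of the first $n$ slots, playing the null action in the rest.

*Proof.* Split time into blocks of constant length $n_0$, where $\frac34(n_0-1)m-2C_0\ge n_0m/2$. The draws in each block then sum to at least $n_0m/2$.

The node keeps a book value $\hat X_t$, which follows the battery recursion with draws in place of costs. Thus $\hat X_t\le X_t$. It idles throughout a block if $\hat X<n_0\bar d$ at the start of that block. Otherwise it carries out every request in the block, which is feasible.

Put $W_t=\hat X_t-Y_t-\sum_{j<t}(q_j-d_j)$ and $W^*=(\beta-\ell)B-C_0$. If $\hat X$ does not overflow in slot $t$, then
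$$W_{t+1}-W_t=d_t\mathbb 1\{\text{idle}\}-J_t+O_t.$$
If it overflows, then $W_{t+1}\ge W^*$. In idle blocks $\hat X=O(1)$, so there is no overflow and $W<W^*$.

It follows that in every slot, $\min(W_t,W^*)$ changes by at least $d_t\mathbb 1\{\text{idle}\}-J_t$. This quantity is $O(B)$ in absolute value. So the draws in idle slots sum to at most $\sum J_t+O(B)$, and the claim follows. ∎

We record two facts about virtual batteries. First, for $t'\le t$,

$$
|Y_t-Y_{t'}|\le\max_{t'\le a\le b\le t}\Big|\sum_{a\le j<b}(\mathcal E_j-q_j)\Big|. \tag{10}
$$

Indeed, a net rise is at most the uncorrected rise since the last correction at $0$, or since $t'$ if there was none. Falls are symmetric.

Second, let $y_t=Y_t/B$ and $\varphi\in C^2[0,\ell]$. Extending $\varphi$ slightly beyond $[0,\ell]$ and expanding gives, uniformly in $t$,

$$
\begin{aligned}
\mathbf E[\varphi(y_{t+1})-\varphi(y_t)]={}&\frac{\mathbf E[(m-q_t)\varphi'(y_t)]}{B}+\frac{\sigma^2\mathbf E\varphi''(y_t)}{2B^2}+O\Big(\frac{\mathbf E(m-q_t)^2}{B^2}\Big)+o(B^{-2})\\
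&+(\varphi'(0)+o(1))\frac{\mathbf EJ_t}{B}-(\varphi'(\ell)+o(1))\frac{\mathbf EO_t}{B}.
\end{aligned} \tag{11}
$$

We also need a deterministic way to play a law attaining $V(x)$. If its atoms have probabilities $p_j$, then at step $t$ pick the atom that maximizes $p_jt$ minus its number of earlier uses. These deficits sum to zero after each step and never fall below $-1$, so they stay bounded by $K+2$.

Let node $i$'s draw be its cost plus the constant slack $x_i-\mathbf E\,c_i(A_i)$. Over $t$ steps, the rewards then sum to $tV(x)+O(1)$ and the draws to $tx_i+O(1)$. We call this the *balanced sequence* for $x$.

### B. Policy RANK

Fix a design from Lemma 3. For each node, let $\ell=\frac{\sigma^2}2\int_0^11/h$, so that $\ell<\beta$. Let $F:[0,\ell]\to[0,1]$ be the inverse of $u\mapsto\frac{\sigma^2}2\int_0^u1/h$. This is the target distribution, with density $f=2h(F)/\sigma^2$.

Lay out the atoms of $\nu_i$ along $[0,1]$ in order of increasing cost. This gives a step function $a_{\nu,i}(u)$ whose cost is $Q_{\nu,i}(u)$.

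*Step 1 (schedule).* Divide time into identical frames of $N=\lceil B^{3/2}\rceil$ slots. Each frame has $\lfloor\rho_\nu N/B\rfloor$ flexible slots of type $\nu$, and all flexible slots are spread evenly. The remaining slots are *base* slots.

*Step 2 (base slots).* Request the next term of the balanced sequence for $m$, with budget $q_t=m_i$.

*Step 3 (flexible slots).* In a slot of type $\nu$, node $i$ computes $u=F_i(y_{i,t})$. It requests $a_{\nu,i}(u)$, with $q_t=d_t=q_{\nu,i}(u)$.

*Step 4 (execution).* Carry out the requests as in Lemma 4.

To initialize $Y_1$, each node privately simulates its virtual battery from $0$ for a number of frames drawn uniformly from $\{0,\dots,\lceil B\rceil-1\}$. The policy uses no messages and no common randomness, and the virtual batteries of different nodes are independent.

**Lemma 5.** As $B\to\infty$, the law of $y_t$ converges weakly to the density $f$, uniformly in $t$. The expected sum of $J_t$ over a frame is $(z+o(1))N/B$, uniformly over frames.

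*Proof.* Let $v(y)=h'(F(y))=\sum_\nu\rho_\nu(m-q_\nu(F(y)))$. Then $f'=2vf/\sigma^2$, so

$$
\mathcal G\varphi:=\frac{\sigma^2}2\varphi''+v\varphi'=\frac{\sigma^2}{2f}(f\varphi')' .
$$

Fix a frame. Let $y$ and $y^+$ be the scaled states at its start and at the start of the next frame. Let $\bar J$ and $\bar O$ be $B/N$ times the expected sums of $J_t$ and $O_t$ over the frame.

The frame has $O(\sqrt B)$ flexible slots. By (10) and Doob's inequality, $\mathbf E|y_t-y|=O(B^{-1/4})$ throughout the frame. Summing (11) over the frame therefore gives

$$
\frac{B^2}N\mathbf E[\varphi(y^+)-\varphi(y)]=\mathbf E\,\mathcal G\varphi(y)+(\varphi'(0)+o(1))\bar J-(\varphi'(\ell)+o(1))\bar O+o(1). \tag{12}
$$

At frame starts, the virtual battery is a homogeneous Markov chain. By the initialization, the law of $y$ is an average of the laws at $\lceil B\rceil$ consecutive steps of this chain. So $\mathbf E[\varphi(y^+)-\varphi(y)]$ telescopes to $O(1/B)$, and the left side of (12) is $o(1)$.

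We apply (12) three times.

1. Taking $\varphi(y)=(y-\ell/2)^2$ shows that $\bar J+\bar O=O(1)$.
2. For continuous $\chi$ with $\int\chi f=0$, take $\varphi'(y)=\frac2{\sigma^2f(y)}\int_0^y\chi f$. Then $\mathcal G\varphi=\chi$ and $\varphi'(0)=\varphi'(\ell)=0$, so $\mathbf E\chi(y)=o(1)$. This proves the first claim.
3. Take $\varphi'=f(0)(1-F)/f$. Then $\mathcal G\varphi=-h(0)=-z$, $\varphi'(0)=1$ and $\varphi'(\ell)=0$. Hence $\bar J=z+o(1)$. ∎

**Theorem 2.** The constant $\kappa$ is finite, and

$$
T(B)=V-\frac\kappa B+o\Big(\frac1B\Big).
$$

The same expansion holds for $T(B,R_B)$ whenever $B^2R_B\to0$.

*Proof.* Under RANK, the variables $F_i(y_{i,t})$ are independent. By Lemma 5 they are asymptotically uniform, uniformly in $t$. Since the $a_{\nu,i}$ are step functions, the requests in a slot of type $\nu$ have expected reward $r(\nu)+o(1)$. Such slots have frequency $(\rho_\nu+o(1))/B$, and the requests in base slots earn $V$ on average.

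By Lemmas 4 and 5, node $i$ idles in an expected fraction of at most $(2z_i/m_i+o(1))/B$ of the slots. Each idle slot costs at most $r_{\max}$. So $\limsup B(V-T(B))$ is at most the left side of (9), and hence at most $\kappa+\eta$. Let $\eta\to0$ and apply Theorem 1.

The same analysis applies to the design with no flexible slots and $z_i=2s_i$. It gives a finite upper bound, so $\kappa<\infty$ by Theorem 1. ∎

*Discussion:* To first order, nothing is gained from long memory, common randomness or aperiodic behavior. A shared clock and finitely many local thresholds come arbitrarily close to $\kappa$. Since $r$ is arbitrary, the theorem also covers multiple access channels with a harvesting access point, interference channels and collision channels.

## V. THE GAUSSIAN TRANSMITTER-RECEIVER LINK

We now solve (2) for Example 1 with $g(p)=\frac12\ln(1+p)$. Here $S$ is the SNR in active slots and $\alpha=1/(2(1+S))$. Define

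$$
\Gamma(\theta)=\frac{\theta\ln\theta-\theta+1}{(\theta-1)^2}=\int_0^1\frac{1-x}{1+(\theta-1)x}dx=\int_0^1\frac{\theta x}{(1+(\theta-1)x)^2}dx .
$$

This function is convex and decreases from $1$ to $0$ on $(0,\infty)$. Expressions at $\theta=1$ are read by continuity. Let $L^*$ be the least positive root of $\Gamma(L)=(1-e^{-L})/L$. Appendix B shows that $2<L^*<3$, and that $\Gamma(L)<(1-e^{-L})/L$ for $0<L<L^*$. Set

$$
L=\min\{\ln(1+S),L^*\},\qquad b_0=\frac1{1+S},\qquad b_1=b_0e^L\le1,
$$

and let $\theta$ solve $\Gamma(\theta)=(1-e^{-L})/L$. Then $\theta\le L$, with equality if $L=L^*$.

**Lemma 6.** Let $\phi(b)=\max_{p\ge0}[bg(p)-\alpha p]$, and put $\Theta(b)=\int_{1-b}^1\lambda_2$. A pair of price curves is admissible if and only if $\lambda_1\equiv\alpha$ on $(0,1)$, $\Theta(1)=\mu$, and $\Theta\ge\phi$ on $[0,1]$.

*Proof.* Suppose the curves are admissible, and let $\bar\lambda_i=\int\lambda_i$. The optimal static law mixes $(S,\text{on})$ and $(0,\text{off})$ and has mean cost $m$. So (1) holds with equality at both of these point masses. As $p=S$ is an interior maximizer, $\bar\lambda_1=\alpha$ and $\bar\lambda_2=\mu$.

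Next keep the receiver on, and use power $S$ with probability $u$ and $S+\delta$ otherwise. As $\delta\downarrow0$, (1) gives $\int_u^1\lambda_1\ge(1-u)\alpha$. A nonincreasing function with mean $\alpha$ satisfies this for all $u$ only if it is constant.

Finally, let $\lambda_1\equiv\alpha$ and $\bar\lambda_2=\mu$. For a receiver that is on with probability $b$, (1) reads $\mathbf E[bg(p)-\alpha p]\le\Theta(b)$. The maximizer in $\phi$ is $(b/b_0-1)^+\le S$, so this holds for all power laws exactly when $\Theta\ge\phi$. ∎

**Theorem 3.** For the Gaussian link and any fixed $\beta_1,\beta_2>0$,

$$
T(B)=\frac{m_2}2\ln(1+S)-\frac{\sigma_2^2\,k(S)}{B_2}+o\Big(\frac1B\Big),\qquad
k(S)=\Big(1-\sqrt{b_1}+\frac{\sqrt{b_1L\theta}\,\ln\theta}{2(\theta-1)}\Big)^2 .
$$

*Proof.* By Lemma 6, $\kappa=s_2\sup(\int\sqrt{\Theta''})^2$. The supremum is over convex Lipschitz $\Theta\ge\phi$ with $\Theta(0)=0$ and $\Theta(1)=\phi(1)=\mu$. Note that $\phi=0$ on $[0,b_0]$, that $\phi\in C^1$, and that $\phi''(b)=1/(2b)$ for $b>b_0$. Define

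$$
h(b)=\sqrt{\frac{b_1}{L\theta}}\Big(1+(\theta-1)\frac b{b_1}\Big)\ \text{ on }[0,b_1],\qquad h(b)=\sqrt b\ \text{ on }(b_1,1].
$$

If $b_1<1$, then $\theta=L>2$. In that case $h$ is continuous at $b_1$, and its left slope $(1-1/L)/\sqrt{b_1}$ exceeds its right slope $1/(2\sqrt{b_1})$. So in all cases $h$ is positive and concave. Let $\Theta_*''=1/(2h^2)$, with $\Theta_*(0)=\Theta_*'(0)=0$.

*Feasibility.* Direct integration gives

$$
\int_0^{b_1}\Theta_*''=\frac L2=\int_0^{b_1}\phi'',\qquad 
\int_0^{b_1}b\,\Theta_*''=\frac{Lb_1\Gamma(\theta)}2=\frac{b_1-b_0}2=\int_0^{b_1}b\,\phi''.
$$

So $\Theta_*-\phi$ and its derivative vanish at $0$ and on $[b_1,1]$. The second derivative is positive on $[0,b_0)$. On $(b_0,b_1]$ it has the sign of $b-h(b)^2$, which is concave and is nonnegative at $b_1$ because $\theta\le L$. The sign pattern of the second derivative is therefore $+,-,+$. Hence $\Theta_*-\phi$ first rises and then falls back to zero, and $\Theta_*\ge\phi$.

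*Optimality.* Let $\Theta$ be feasible and put $\Delta=\Theta-\Theta_*$. Since $\Delta(0)=\Delta(1)=0$, integrating by parts twice gives

$$
\int_{(0,1)}h\,d\Delta'=h(1)\Delta'(1^-)-h(0)\Delta'(0^+)+\int_{(0,1)}\Delta\,dh'.
$$

The constraint $\Theta\ge\phi$ is tight at both endpoints, and $\Theta_*$ is tangent to $\phi$ there. So $\Delta'(1^-)\le0\le\Delta'(0^+)$. The measure $dh'$ is nonpositive and is carried by $[b_1,1)$, where $\Delta=\Theta-\phi\ge0$. The right side is therefore at most zero, which gives $\int h\Theta''\le\int h\Theta_*''=\frac12\int1/h$. By Cauchy-Schwarz,

$$
\Big(\int\sqrt{\Theta''}\Big)^2\le\int h\Theta''\int\frac1h\le\frac12\Big(\int\frac1h\Big)^2,
$$

with equality for $\Theta_*$. Since $\int1/h=2\sqrt{k(S)}$, we obtain $\kappa=\sigma_2^2k(S)/\beta_2$. Theorem 2 completes the proof. ∎

*Discussion:* The first-order loss is due entirely to the transmitter's ignorance of the receiver. The proof of the converse uses only $H_1(1)\ge0$ at the transmitter. It therefore remains valid if the transmitter's arrivals and private randomness are made part of $\Omega$. In particular, letting the receiver observe the transmit power does not change Theorem 3.

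## VI. COMMUNICATION BETWEEN THE NODES

Theorem 2 shows that $o(1/B^2)$ bits per slot have no first-order value. We now show that this scale is sharp.

**Theorem 4.** Suppose that $V(\cdot)$ is differentiable at $m$, as it is for the link. If $B^2R_B\to\infty$, then $T(B,R_B)=V-o(1/B)$.

*Proof.* Fix $P\ge1$, and use frames of $N=\lfloor B^2/P\rfloor$ slots. Each node runs a virtual battery with $\ell=\beta/2$, started at $0$. At the start of each frame it broadcasts one bit, saying whether $y_t\ge\ell/2$. Its budget for that frame is $m+\ell P/(8B)$ if so, and $m-\ell P/(8B)$ otherwise.

The budget vector $q_t$ is then public and takes $2^K$ values. The nodes keep one balanced sequence for each value, and resume it whenever that value is in force. Lemma 4 applies. The communication rate is at most $K(\ln2)/N$, which is below $R_B$ for large $B$.

Apply (11) to $\varphi=\psi^3$, where $\psi(y)=(|y-\ell/2|-\ell/4)^+$. If $y_t$ is on the announced side of $\ell/2$, or if $\psi(y_t)=0$, then

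$$
B(m-q_t)\varphi'+\frac{\sigma^2}2\varphi''=-\frac{3\ell P}8\psi^2+3\sigma^2\psi\le\frac{6\sigma^4}{\ell P}.
$$

Otherwise the left side is $O(P)$, and $Y$ has moved by at least $\ell B/4$ within the frame. The budget offsets account for at most $\ell B/8$ of this. By (10) and Hoeffding's maximal inequality, such a move has probability at most $2e^{-cP}$, with $c>0$ independent of $P$ and $B$.

Since $\varphi'(\ell)=-\varphi'(0)=3\ell^2/16$, averaging (11) over time gives

$$
\limsup_n\frac Bn\sum_{t\le n}\mathbf E(J_t+O_t)\le\frac CP+o(1), \tag{13}
$$

with $C$ independent of $P$ and $B$.

The requests earn the time average of $V(q_t)=V+\nabla V(m)\cdot(q_t-m)+o(1/B)$. For each node, the time averages of $\mathbf E(q_t-m)$ and $\mathbf E(J_t-O_t)$ differ by $O(B/n)$. Combining this with (13) and Lemma 4 gives $\limsup_BB(V-T(B,R_B))\le C'/P$. Now let $P\to\infty$. ∎

*Discussion:* A battery needs about $B^2$ slots to diffuse across its range. Many bits within that time are as good as a controller, to first order. Much less than one bit within that time is as good as silence.

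## VII. SHANNON CAPACITY WITH AN ENERGY HARVESTING RECEIVER

So far, rate has been modeled by the function $g$. We now consider coding over the Gaussian channel itself.

The inputs $\xi_t$ satisfy $\frac1n\sum_t\mathbf E\xi_t^2\le m_1$. The receiver has battery size $B$ and harvests as in Example 1. When on, it observes $\xi_t+Z_t$, with $Z_t$ i.i.d. standard Gaussian. When off, it observes nothing. Common randomness is allowed, and there is no feedback.

Let $C(B)$ be the capacity when the receiver may use its past outputs in deciding when to listen. Let $C_0(B)$ be the capacity when it may not. The distinction matters because an adaptive receiver could try to sleep through weak symbols, whose loss wastes little transmit energy.

**Theorem 5.** We have $C_0(B)=V-\sigma_2^2k(S)/B+o(1/B)$. For every $B$,

$$
C_0(B)\le C(B)\le V-\frac{\mu\,\sigma_2^2}{(1+2S)(B+\bar e)} .
$$

Hence $V-C(B)=\Theta(1/B)$.

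*Proof.* Fix a code of length $n$. Let $n\iota$ be the mutual information between the message and the observed outputs, given $\Omega$ and the receiver's arrivals and private randomness. By Fano's inequality it suffices to bound $\iota$.

Suppose that a listener chooses a set $\mathcal S$ of slots causally. By the chain rule and the Gaussian entropy bound [16], its information is at most

$$
\mathbf E\sum_{t\in\mathcal S}g(\pi_t), \tag{14}
$$

where $\pi_t$ is the conditional mean of $\xi_t^2$ given what the listener knows before slot $t$.

*Converse for $C_0$.* Given $\Omega$, the listening slots are independent of the inputs. Let $b_t=\mathbf P(\text{on in slot }t\mid\Omega)$ and $p_t=\mathbf E[\xi_t^2\mid\Omega]$. By (14) and Jensen's inequality,

$$
\iota\le\frac1n\sum_t\mathbf E[b_tg(p_t)]\le\alpha m_1+\frac1n\sum_t\mathbf E\,\Theta_*(b_t)=V-\int_0^1H_2(u)\Theta_*''(1-u)\,du .
$$

Now apply Lemma 2 with $\gamma(u)^2=\Theta_*''(1-u)$, for which $(\int\gamma)^2=2k(S)$.

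*Achievability.* Generate artificial transmitter arrivals of mean $m_1$ from $\Omega$, and run RANK for $n$ slots. Send independent Gaussian symbols with the resulting powers. Repeat in independent blocks, restarting the book values at zero. The result is a memoryless block channel whose state is known to the receiver. Its mutual information per slot is the average reward of RANK, and it meets the power constraint. The coding theorem [16] and Theorem 3 give the claim.

*Converse for $C$.* Run two copies of the receiver with the same $\Omega$, inputs and noise, but with independent arrivals and private randomness. Let $\mathcal A$ and $\mathcal A'$ be their sets of listening slots.

Let $W$ consist of $\Omega$, the message, and all inputs and noise. Given $W$, each copy is a causal policy driven by its own arrivals, and the two copies are i.i.d. Apply Lemma 2 with $W$ in place of $\Omega$, no messages, and $\gamma=\sqrt2$. A Bernoulli variable with mean $b$ has Lorenz curve $(u-1+b)^+$, whose integral is $b^2/2$. So (5) becomes

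$$
\frac1n\mathbf E|\mathcal A\cap\mathcal A'|\le m_2-\frac{\sigma_2^2}{B+\bar e}. \tag{15}
$$

Let $\eta=\frac1n\mathbf E\sum_{t\notin\mathcal A}\xi_t^2$ be the wasted power. Using $g(p)\le\mu+\alpha p$ in (14) gives

$$
\iota\le V-\alpha\eta. \tag{16}
$$

Next consider a listener that knows the arrivals and randomness of both copies and reads $\mathcal A\cup\mathcal A'$. Its information is at least $n\iota$. Before each slot, it knows which copies will be on.

In (14), use $g(p)\le\mu+\alpha p$ on $\mathcal A\cap\mathcal A'$, and $g(p)\le p/2$ on the symmetric difference. The symmetric difference carries average power at most $2\eta$. With (15), this gives

$$
\iota\le V-\frac{\mu\sigma_2^2}{B+\bar e}+(1-2\alpha)\eta. \tag{17}
$$

Multiply (16) by $1-2\alpha$ and (17) by $\alpha$, and add. The terms in $\eta$ cancel. Since $\alpha/(1-\alpha)=1/(1+2S)$, the bound follows. ∎

*Discussion:* A harvesting transmitter with any battery meets the average power constraint, so both converses apply to it. The achievability part of Theorem 5 assumes only the average constraint. We have determined the order of $V-C(B)$, but not whether its constant equals that of $V-C_0(B)$.

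## VIII. NUMERICAL RESULTS

Solving for $L^*$ numerically gives $L^*\approx2.827$. The optimal price curve of Theorem 3 thus changes form at $S=e^{L^*}-1\approx15.9$, or about 12 dB. Above this SNR,

$$
k(S)\approx\Big(1-\frac{0.806}{\sqrt{1+S}}\Big)^2 .
$$

The table evaluates the formula of Theorem 3.

| SNR $S$ | 0 dB | 10 dB | 12 dB | 20 dB | 30 dB |
|---|---|---|---|---|---|
| $k(S)$ in nats | 0.147 | 0.573 | 0.646 | 0.846 | 0.950 |

A missed slot costs more as the SNR grows, yet $k(S)$ tends to $1$. At high SNR, the first-order loss is therefore $\sigma_2^2/B_2$ nats per slot.

## IX. Conclusions

We have characterized the optimal throughput of an energy harvesting network without a controller, exactly to first order in the battery size. We have also given a simple policy that attains it, and identified the scale of communication at which the first-order loss disappears. For the transmitter-receiver link, the loss has a closed form, and its order persists for Shannon capacity.

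The analysis assumes arrivals that are i.i.d. in time and independent across nodes. Correlated arrivals would let a node infer the state of the others from its own harvest, and that case remains open. So do the size of the $o(1/B)$ term and the exact constant for receivers that adapt to their outputs.

## Appendix A: Proof of Lemma 3

We use the following form of the minimax theorem [15]. Let $\mathcal P$ be convex and let $\mathcal W$ be compact and convex. If $\mathcal L$ is affine in each argument and continuous on $\mathcal W$, then $\inf_{\mathcal P}\max_{\mathcal W}\mathcal L=\max_{\mathcal W}\inf_{\mathcal P}\mathcal L$.

Let $\mathcal W$ be the set of tuples of nonnegative measures $w_i$ on $[0,1]$ with mass at most $\Lambda_i$, in the weak topology. Let $\mathcal P$ be the set of pairs $(\rho,\tilde h)$ such that:

- $\rho$ puts nonnegative weights on finitely many finitely supported product laws;
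- each $\tilde h_i$ is continuous and positive on $[0,1]$, with $s_i\int1/\tilde h_i\le1$.

Both sets are convex and $\mathcal W$ is compact. Put

$$
\mathcal L=\sum_\nu\rho_\nu(V-r(\nu))+\sum_i\int\Big(\tilde h_i-\sum_\nu\rho_\nu H_{\nu,i}\Big)dw_i .
$$

Fix $w$. The infimum over $\rho$ is $-\infty$ unless (1) holds for all finitely supported product laws. These laws are weakly dense among product laws, and the left side of (1) is weakly continuous in $\nu$. So we may assume that $w$ is admissible, and then $\rho=0$ is optimal.

Next we show that

$$
\inf_{\tilde h_i}\int\tilde h_i\,dw_i\le s_i\Big(\int\sqrt{w_i'}\Big)^2. \tag{A.1}
$$

For any continuous $\chi>0$, the function $\tilde h_i=s_i(\int1/\chi)\chi$ is feasible and has value $s_i\int(1/\chi)\int\chi\,dw_i$.

Fix $\delta\in(0,1)$. Let $\chi_\delta=\delta$ on a Lebesgue null set that carries the singular part of $w_i$, and let $\chi_\delta=\max\{\delta,(w_i'+\delta)^{-1/2}\}$ elsewhere. Then

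$$
\int\chi_\delta\,dw_i\le\int\sqrt{w_i'}+\delta\Lambda_i,\qquad\int\frac1{\chi_\delta}\le\int\sqrt{w_i'+\delta}.
$$

By Lusin's theorem, $\chi_\delta$ is a limit of continuous functions with values in $[\delta,\delta^{-1/2}]$, almost everywhere for both Lebesgue measure and $w_i$. Bounded convergence, followed by $\delta\to0$, proves (A.1).

It follows that $\max_{\mathcal W}\inf_{\mathcal P}\mathcal L\le\kappa$. By the minimax theorem, some $(\rho,\tilde h)$ satisfies

$$
\max_{\mathcal W}\mathcal L=\sum_\nu\rho_\nu(V-r(\nu))+\sum_i\Lambda_iz_i^0\le\kappa+\frac\eta2,
\qquad z_i^0=\max_u\Big(\tilde h_i-\sum_\nu\rho_\nu H_{\nu,i}\Big)^+(u).
$$

Each $Q_{\nu,i}$ is a step function. So for any $\delta>0$ there are continuous $q_{\nu,i}\ge Q_{\nu,i}$ with $\sum_\nu\rho_\nu\int(q_{\nu,i}-Q_{\nu,i})\le\delta$. Put $z_i=z_i^0+2\delta$. Then $h_i\ge\tilde h_i+\delta$, so $h_i>0$ and $s_i\int1/h_i<1$. For small $\delta$, (9) holds. ∎

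## Appendix B: Location of $L^*$

Let $\Xi(L)=(1-e^{-L})/L=\int_0^1e^{-Lx}dx$. Both $\Gamma$ and $\Xi$ are convex, with $\Gamma(0^+)=1$, $\Gamma(1)=\frac12$ and $\Gamma(2)=2\ln2-1<0.39$.

On $(0,1]$, convexity gives $\Gamma(L)\le1-L/2<\Xi(L)$. On $[1,2]$, $\Gamma$ lies below its chord and $\Xi$ lies above its tangent at $2$. That tangent exceeds $0.58$ at $L=1$ and $0.43$ at $L=2$, so it lies above the chord. Hence $\Gamma<\Xi$ on $(0,2]$.

Finally, $\Gamma(3)>0.32>\Xi(3)$. So the least positive root of $\Gamma=\Xi$ lies in $(2,3)$, and $\Gamma<\Xi$ below it. ∎
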